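\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\red}{/\!\!/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
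\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\sgn}{sgn}

\title[3-Sasakian manifolds beyond the toric bounds]
{3-Sasakian manifolds beyond the toric Betti number bounds via Hamiltonian reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Boyer, Galicki and Mann, a toric 3-Sasakian manifold has $b_2\le 1$ in dimension at least $19$, and $b_2\le 4$ in dimensions $11$ and $15$. We show that both bounds fail without the toric assumption. More precisely, we construct infinitely many compact simply connected 3-Sasakian manifolds of dimension $19$ with $b_2=2$, and infinitely many of dimension $11$ with $b_2=5$. Their cones are isolated symplectic singularities, obtained from minimal nilpotent orbit closures by Hamiltonian reduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

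A Riemannian manifold $S$ of dimension $4n-1$ is \emph{3-Sasakian} if its metric cone is hyperk\"ahler. Such manifolds are Einstein with positive scalar curvature, and they fibre over quaternionic K\"ahler orbifolds. The homogeneous examples are, up to a double cover, the links of the minimal nilpotent orbit closures in simple Lie algebras. We refer to \cite{BG99} for a survey. All 3-Sasakian manifolds in this paper are compact and connected.

The same objects occur in algebraic geometry. The cone over $S$, with its vertex added, has an isolated symplectic singularity in the sense of Beauville \cite{Bea00}; see \cite[\S\,2.1]{BF20}. Conversely, Odaka has recently shown that every symplectic singularity is analytically a hyperk\"ahler cone \cite[Corollary 1.4]{Oda26}. Under this dictionary $b_2(S)$ is the rank of the local class group. A basic problem on both sides is to decide which values it can take in a given dimension.

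For regular 3-Sasakian manifolds one has $b_2\le1$ \cite{LS94,GS96}. Larger values were first found among the \emph{toric} manifolds, by which we mean the 3-Sasakian reductions of round spheres by tori. In dimension $7$ these realize every value of $b_2$ \cite{BGMR98}. In higher dimensions smoothness imposes a congruence obstruction modulo $2$, and Boyer, Galicki and Mann \cite{BGM98} deduced the following sharp bounds for toric $S$:
\begin{equation}\label{eq.toric}
b_2(S)\le 1\ \text{ if } \dim S\ge 19,\qquad\qquad b_2(S)\le 4\ \text{ if } \dim S\in\{11,15\}.
\end{equation}

The question whether \eqref{eq.toric} holds for all 3-Sasakian manifolds goes back to Boyer and Galicki; see the problems collected in \cite[\S\,9]{BG99}. As far as we know, no manifold violating either inequality has been found. The non-toric examples of Boyer, Galicki and Piccinni \cite{BGP02} in dimensions $11$ and $15$ are circle reductions of the minimal nilpotent orbits of $\so_7$ and $\so_8$. Among the more recent isolated symplectic singularities, those of \cite{BBFJLS,Ber25} have links of dimension $7$, and those of \cite{Nam23} are toric. We show that both inequalities fail in general:

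\begin{thm}\label{thm.19}
There exist infinitely many pairwise non-isomorphic simply connected 3-Sasakian manifolds $S$ of dimension $19$ with $H^2(S,\bZ)\cong\bZ^2$.
\end{thm}

\begin{thm}\label{thm.11}
There exist infinitely many pairwise non-isomorphic simply connected 3-Sasakian manifolds $S$ of dimension $11$ with $H^2(S,\bZ)\cong\bZ^5$.
\end{thm}

In particular, there are isolated symplectic singularities of dimensions $10$ and $6$ with trivial local fundamental group and with local class group $\bZ^2$ and $\bZ^5$, respectively (see Corollary~\ref{cor.sing}).

Our starting point is a construction of Fu and Liu \cite{FL26}. Let $\overline{\bfO}(\fg)$ denote the minimal nilpotent orbit closure in $\fg$. They reduce $\overline{\bfO}(\so_{2n+2})$ by a one-dimensional torus and read off the singularities of the result from the isotropy groups on the zero fibre of the moment map, the \emph{shell}. In their case these groups produce singular strata of positive dimension. We use the same analysis in the opposite direction, and choose the torus so that every stratum with non-trivial isotropy collapses to the vertex. More precisely, the cones in Theorem~\ref{thm.19} are the reductions
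\[
\bigl(\overline{\bfO}(\so_8)\times\bC^4\bigr)\red(\bC^*)^2,
\]
where $(\bC^*)^2$ acts on the first factor as a maximal torus of $G_2\subset\SO_8$. The point is that every non-trivial element of this torus has a small fixed locus in $\overline{\bfO}(\so_8)$. The cones in Theorem~\ref{thm.11} are reductions of
\[
\overline{\bfO}(\so_8)\times\overline{\bfO}(\so_7)\times\bC^4
\]
by a group with Lie algebra $\mathfrak{sl}_2\oplus\bC^5$. Here we control the isotropy groups through Kronheimer's quiver of type $D_6$ \cite{Kro89}, with one edge replaced by half of itself. The idea of adding a quaternionic line to Kronheimer's representation before reducing is due to Galicki and Nitta \cite{GN92}.

In both cases we lift the construction to a quaternionic vector space, so the metrics come from the reduction theorem of \cite{BGM94}, and \cite{Oda26} is not needed. The fundamental group and $b_2$ are computed from a connectivity theorem for the shell, proved in \S\,\ref{s.Top}.

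\begin{rem}
We do not know whether $b_2\ge5$ occurs in dimension $15$, or whether $b_2\ge2$ occurs in some dimension at least $23$. Nor do we know whether $b_2$ is bounded in each dimension greater than $7$.
\end{rem}

\section{Topology of some hyperk\"ahler reductions}\label{s.Top}

In this section we fix notation for reductions of spheres. We then prove two connectivity statements for the shell, and give a way to distinguish infinitely many reductions.

\subsection{Reductions of spheres}

Let $V$ be a Euclidean vector space with orthogonal complex structures $I_1,I_2,I_3$ satisfying the quaternion relations. Let $G$ be a compact connected Lie group acting on $V$ by linear isometries which commute with the $I_a$. The moment map $\mu=(\mu_1,\mu_2,\mu_3)\colon V\to\bR^3\otimes\fg^*$ is given by
\[
\langle\mu_a(p),A\rangle=\tfrac12\langle I_aAp,p\rangle,\qquad A\in\fg.
\]
The operators $I_aA$ are symmetric, so that
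\begin{equation}\label{eq.dmu}
\langle d\mu_a|_p(w),A\rangle=\langle I_aAp,w\rangle
\quad\text{and}\quad
\langle\mu_a(p),[A,A']\rangle=\langle I_aAp,A'p\rangle .
\end{equation}
The second identity gives:
\begin{equation}\label{eq.orth}
\text{if $\mu(p)$ is $G$-invariant, then $\fg p,\ I_1\fg p,\ I_2\fg p,\ I_3\fg p$ are mutually orthogonal.}
\end{equation}

Let $S(V)$ be the unit sphere, and put
\[
n\coloneqq\dim_{\bH}V-\dim G,\qquad N\coloneqq\mu^{-1}(0)\cap S(V).
\]
We call $N$ the \emph{shell}. We say that $(V,G)$ is \emph{free} if $G$ acts freely on $N$, and \emph{locally free} if it acts with finite isotropy groups. If $(V,G)$ is locally free, then $\mu$ is a submersion along $N$ by \eqref{eq.dmu} and \eqref{eq.orth}. Since $\mu$ is homogeneous, $N$ is then a compact manifold. We recall:

\begin{thm}[\cite{BGM94}]\label{thm.red}
If $(V,G)$ is free and $N\neq\emptyset$, then $N/G$ is a 3-Sasakian manifold of dimension $4n-1$. Its cone is the hyperk\"ahler quotient $(\mu^{-1}(0)\setminus\{0\})/G$.
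\end{thm}

On $\bH$ the structures $I_a$ come from right multiplication. For a character $\chi$ of $G$, we write $\bH_\chi$ for $\bH$ with $G$ acting by left multiplication through $\chi\colon G\to\Un(1)=\{e^{\bfi\theta}\}$. We identify $\chi$ with the corresponding element of $\fg^*$. The moment map of $\bH_\chi$ is $q\mapsto\nu(q)\otimes\chi$, where $\nu\colon\bH\to\bR^3$ is the surjective quadratic map with
\[
\nu_a(q)=\tfrac12\langle I_a\bfi q,q\rangle,\qquad |\nu(q)|=\tfrac12|q|^2 .
\]

\subsection{Connectivity of the shell}

Following a method familiar from Kirwan's work \cite{Kir84}, we apply Morse theory to the norm square of a moment map. We use the following result, which allows degenerate critical points. The \emph{index} of a critical point is the largest dimension of a subspace on which the Hessian is negative definite.

\begin{lem}[{\cite[Lemma 22.5]{Mil63}}]\label{lem.Milnor}
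Let $f$ be a smooth function with minimum $0$ on a compact manifold $M$. Assume that $f^{-1}(0)$ is a manifold and that every other critical point has index at least $k$. Then $\pi_r(M,f^{-1}(0))=0$ for $r<k$.
\end{lem}

\begin{prop}\label{prop.conn}
If $(V,G)$ is locally free and $n\ge2$, then $N$ is non-empty and $(n-2)$-connected.
\end{prop}

\begin{proof}
Identify $\fg$ with $\fg^*$ by an invariant inner product, and consider $f=|\mu|^2$ on $S(V)$. Let $p$ be a critical point with $f(p)>0$, and put $B\coloneqq\sum_aI_a\mu_a(p)$. Then $df_p(w)=2\langle Bp,w\rangle$ and $\langle Bp,p\rangle=2f(p)$. Hence $Bp=cp$ with $c=2f(p)>0$. In particular, $p$ lies in the quaternionic span of $\fg p$.

Let $U$ be the orthogonal complement of this span. It is a quaternionic subspace of $T_pS(V)$ with $\dim_{\bH}U\ge n$, and $d\mu_p$ vanishes on it by \eqref{eq.dmu}. For a unit vector $w\in U$ we therefore have
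\[
\mu(p\cos t+w\sin t)=\mu(p)\cos^2t+\mu(w)\sin^2t .
\]
Since $2\langle\mu(p),\mu(w)\rangle=\langle Bw,w\rangle$, the Hessian of $f$ on $U$ is
\[
Q(w)=2\bigl(\langle Bw,w\rangle-c|w|^2\bigr).
\]
For each $a$ we have $I_a+\sum_bI_b^{-1}I_aI_b=0$. Thus $B+\sum_bI_b^{-1}BI_b=0$, and
\[
Q(w)+Q(I_1w)+Q(I_2w)+Q(I_3w)=-8c|w|^2 .
\]
So $Q$ takes a negative value on every quaternionic line in $U$.

Suppose that $Q$ had index $k<\dim_{\bH}U$ on $U$. Then $Q\ge0$ on a real subspace $U'\subset U$ of codimension $k$. The intersection $U'\cap I_1U'\cap I_2U'\cap I_3U'$ is a quaternionic subspace of real codimension at most $4k$, hence non-zero. This is a contradiction, so $p$ has index at least $n$.

In particular $p$ is not a minimum of $f$, so $N\ne\emptyset$. By Lemma~\ref{lem.Milnor} we get $\pi_r(S(V),N)=0$ for $r<n$, and the result follows.
\end{proof}

For $n=3$ this does not control $\pi_2(N)$. In that case we will first enlarge $V$.

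\begin{prop}\label{prop.Lef}
Let $\chi$ be a character of $G$. Assume that $(V\oplus\bH_\chi,G)$ is locally free, with shell $N'$, and that $n=\dim_{\bH}V-\dim G\ge2$. Then $\pi_r(N',N)=0$ for $r<2n$.
\end{prop}

\begin{proof}
The pair $(V,G)$ is locally free as well, so $N$ is a non-empty manifold. It is the zero set of the function $f=|\nu(q)|^2$ on $N'$, where $q$ is the coordinate on $\bH_\chi$.

The hyperk\"ahler quotient $M$ of $(V\oplus\bH_\chi)\setminus\{0\}$ is an orbifold cone of quaternionic dimension $n+1$, and we compute in its local charts. The circle which rotates $q$ alone commutes with $G$. It induces a tri-holomorphic Killing field $\xi$ on $M$ with moment map $\nu$, so that $\operatorname{grad}\nu_a=I_a\xi$. Locally, $f$ is pulled back from the link of $M$ by a submersion. It therefore suffices to bound the index of $f$ on the link.

Let $x$ be a critical point with $f(x)>0$. After rotating $(I_1,I_2,I_3)$, we may assume that $\nu(x)=(\nu_1(x),0,0)$ with $\nu_1(x)>0$. Then $\operatorname{grad}f=2\nu_1I_1\xi$ is a non-zero multiple of the radial vector at $x$. Let $U$ be the orthogonal complement of the quaternionic line through the radial vector. It has real dimension $4n$, and each $d\nu_a$ vanishes on it. As $f$ is homogeneous of degree $4$, its Hessian along the link is given on $U$ by
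\[
2\nu_1(x)\,h(w)-4f(x)|w|^2,\qquad h(w)\coloneqq\langle I_1\nabla_w\xi,w\rangle .
\]
The endomorphism $\nabla\xi$ commutes with $I_2$, so $h(I_2w)=-h(w)$. Hence $h\le0$ on a subspace of $U$ of dimension at least $2n$. Thus $x$ has index at least $2n$, and Lemma~\ref{lem.Milnor} applies.
\end{proof}

\begin{cor}\label{cor.H2}
Assume that $(V,G)$ is free, and that one of the following holds:
\begin{enumerate}
\item $n\ge4$;
\item $n=3$, and $(V\oplus\bH_\chi,G)$ is locally free for some character $\chi$.
\end{enumerate}
Then $S=N/G$ is simply connected and $H_2(S,\bZ)\cong\pi_1(G)$.
\end{cor}

\begin{proof}
In the first case $N$ is $2$-connected by Proposition~\ref{prop.conn}. In the second case the same proposition shows that $N'$ is $2$-connected, and then so is $N$ by Proposition~\ref{prop.Lef}. The homotopy sequence of $N\to S$ gives $\pi_1(S)=0$ and $\pi_2(S)\cong\pi_1(G)$, and we conclude by the Hurewicz theorem.
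\end{proof}

\subsection{Isotropy of the Reeb flow}

The circle $\{e^{\theta I_1}\}$ acts on $S=N/G$ as the flow of a Reeb vector field. This field has no zeros and $S$ is compact, so the isotropy groups are finite and of bounded order. Their maximal order $\rho(S)$ is an invariant of the 3-Sasakian manifold $S$.

\begin{lem}\label{lem.Reeb}
Assume that $(V,G)$ is free. Let $V'=\bH_{\gamma_1}\oplus\dots\oplus\bH_{\gamma_l}\subset V$ be a sum of weight lines for a maximal torus of $G$, with Lie algebra $\ft$. Assume that $\mu(V')\subset\bR^3\otimes\ft^*$, and that the integral relations among the $\gamma_i$ are the multiples of one non-zero relation $\sum k_i\gamma_i=0$. Then $\rho(S)\ge\sum|k_i|$.
\end{lem}

\begin{proof}
Choose $p=(p_i)\in V'$ with $\nu(p_i)=(k_i,0,0)$. Then $p\neq0$ and $\mu(p)=0$. Moreover $I_1p_i=-\sgn(k_i)\,\bfi p_i$. So $e^{\theta I_1}$ acts on $p$ as the element $(e^{-\sgn(k_i)\bfi\theta})_i$ of $\Un(1)^l$. The image of the maximal torus in $\Un(1)^l$ is the kernel of the character $(k_i)$. Hence $e^{\theta I_1}$ fixes the image of $p/|p|$ in $S$ whenever $\theta\sum|k_i|\in2\pi\bZ$.
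\end{proof}

\section{Hamiltonian reduction of
\texorpdfstring{$\overline{\bfO}(\so_8)\times\bC^4$}{O(so8) x C4}}\label{s.D4}

This section constructs the free pairs needed for Theorem~\ref{thm.19}.

\subsection{Setup}

Let $\Sp(1)$ act on $\bH\otimes_{\bR}\bR^k$ by left multiplication on $\bH$. We view $v\in\bH\otimes\bR^k$ as a linear map $v\colon\bH\to\bR^k$. The operators $I_aA$ with $A\in\mathfrak{sp}(1)$ span the traceless symmetric endomorphisms of $\bH$. Therefore
\begin{equation}\label{eq.conformal}
\mu_{\Sp(1)}(v)=0\iff v=0\ \text{ or $v$ is a conformal embedding.}
\end{equation}
For $k\ge5$ the hyperk\"ahler quotient is $\overline{\bfO}(\so_k)$; see \cite{Swa91,BGP02}.

Let $T=\Un(1)^2$, with character lattice $\bZ^2$. Fix an integer $m\ge0$, and put
\begin{gather*}
w_1=(0,0),\quad w_2=(1,0),\quad w_3=(0,1),\quad w_4=(1,1),\\
c_1=(3,1),\qquad c_2=(9m+5,\,3m+2).
\end{gather*}
Let $T$ act on $\bR^8=\bR^2_1\oplus\dots\oplus\bR^2_4$ by rotating $\bR^2_i$ through the character $w_i$. This identifies $T$ with a maximal torus of $G_2\subset\SO(7)\subset\SO(8)$. We consider
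\[
G\coloneqq\Sp(1)\times T,\qquad V\coloneqq(\bH\otimes\bR^8)\oplus\bH_{c_1}\oplus\bH_{c_2},
\]
so that $n=10-5=5$. Reducing first by $\Sp(1)$ exhibits the quotient as the torus reduction of $\overline{\bfO}(\so_8)\times\bC^4$ described in the introduction.

Let $\varepsilon$ be the standard character of $\Un(1)\subset\Sp(1)$, and let $J_i$ be the rotation of $\bR^2_i$ by a right angle. Then $\bH\otimes\bR_i^2$ is the sum of the two quaternionic lines
\[
V_{i,\sigma}\coloneqq\{v\in\bH\otimes\bR^2_i\mid\bfi v=\sigma J_iv\},\qquad\sigma=\pm1 ,
\]
and the maximal torus $\Un(1)\times T$ acts on $V_{i,\sigma}$ with weight $\varepsilon+\sigma w_i$. A \emph{signed set} is a set $\Sigma$ of pairs $(i,\sigma)$ in which each $i$ occurs at most once. For such $\Sigma$ and for $K\subset\{1,2\}$, put
\[
V_{\Sigma,K}\coloneqq\bigoplus_{(i,\sigma)\in\Sigma}V_{i,\sigma}\oplus\bigoplus_{j\in K}\bH_{c_j}.
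\]
The following property of the weights is checked in \S\,\ref{ss.app1}.

\begin{lem}\label{lem.weights}
The weights $\varepsilon+\sigma w_i$, $(i,\sigma)\in\Sigma$, and $c_j$, $j\in K$, are linearly independent if $|\Sigma|+|K|\le3$. They generate the character lattice $\bZ\varepsilon\oplus\bZ^2$ if $|\Sigma|+|K|\ge4$.
\end{lem}

\subsection{Isotropy groups on the shell}

We first show that fixed points on the shell can be moved into the subspaces $V_{\Sigma,K}$.

\begin{lem}\label{lem.fixed}
Let $1\ne g\in G$ fix a point $p\in N$. After replacing $(g,p)$ by a translate under $\Sp(1)$, we have $g\in\Un(1)\times T$ and $p\in V_{\Sigma,K}\subset V^g$ for some $\Sigma$ and $K$.
\end{lem}

\begin{proof}
Write $p=(v,q_1,q_2)$ and $g=(u,t)$, where we may assume $u\in\Un(1)$. Put $K=\{j\mid c_j(t)=1\}$. If $u\neq\pm1$, then $g$ cannot act trivially on both $V_{i,1}$ and $V_{i,-1}$. So $V^g$ is itself of the form $V_{\Sigma,K}$. If $v=0$, we take $\Sigma=\emptyset$.

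Assume now that $u=\pm1$ and $v\ne0$. The image of $v$ lies in the sum of the planes $\bR^2_i$ with $w_i(t)=u$, and by \eqref{eq.conformal} there are at least two such planes. The differences of any three of the $w_i$ generate $\bZ^2$. So three such planes would force $t=1$ and then $u=1$. Hence there are exactly two, and $v$ is a conformal isomorphism $\bH\to\bR^2_i\oplus\bR^2_j$.

The complex structures $J_i+J_j$ and $J_i-J_j$ induce opposite orientations. Thus one of them, say $J_i+\sigma J_j$, pulls back under $v$ to left multiplication by a unit imaginary quaternion. The group $\Sp(1)$ commutes with $g$ and acts transitively on these quaternions. After translating we may therefore assume that $\bfi v=(J_i+\sigma J_j)v$. This means that $v\in V_{i,1}\oplus V_{j,\sigma}\subset V^g$.
\end{proof}

\begin{prop}\label{prop.free19}
The pair $(V,G)$ is free.
\end{prop}

\begin{proof}
Suppose that $1\neq g$ fixes $p\in N$, and take $\Sigma,K$ as in Lemma~\ref{lem.fixed}. Every weight of $V_{\Sigma,K}$ is trivial on $g$, so these weights do not generate the character lattice. By Lemma~\ref{lem.weights} they are linearly independent. The moment map of the maximal torus at $p$ is $\sum_\gamma\nu(p_\gamma)\otimes\gamma$, where $\gamma$ runs over these weights and $p_\gamma$ is the corresponding component of $p$. It vanishes, so $p_\gamma=0$ for all $\gamma$. This contradicts $|p|=1$.
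\end{proof}

\section{A Hamiltonian reduction of type \texorpdfstring{$D_6$}{D6}}\label{s.D6}

This section constructs the free pairs needed for Theorem~\ref{thm.11}. The symbols $V$, $G$ and $N$ now take a new meaning.

\subsection{Isotropy groups in Kronheimer's representation}

Let $\Phi=\{\pm e_i\pm e_j\}\subset\bR^6$ be the root system of type $D_6$, and let $P$ be its weight lattice. The vertices $0,\dots,6$ of the extended Dynkin diagram correspond to the roots
\[
\alpha_0=-e_1-e_2,\qquad\alpha_i=e_i-e_{i+1}\ \ (1\le i\le5),\qquad\alpha_6=e_5+e_6 .
\]
The edges are $02$, $12$, $23$, $34$, $45$, $46$, and the marks are $\delta=(1,1,2,2,2,1,1)$. For $d\in\bZ^7$ put $\bar d=\sum d_i\alpha_i$, so that $\bar d=0$ if and only if $d\in\bZ\delta$.

Let $E_i=\bC^{\delta_i}$ and $E=\bigoplus E_i$. Following \cite{Kro89}, set
\[
R\coloneqq\bigoplus_{\text{edges }ij}R_{ij},\qquad R_{ij}\coloneqq\Hom(E_i,E_j)\oplus\Hom(E_j,E_i),
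\]
with $I_1(x,y)=(\sqrt{-1}\,x,\sqrt{-1}\,y)$ and $I_2(x,y)=(-y^*,x^*)$ on each $R_{ij}$. The group
\[
H\coloneqq\Bigl(\prod_i\Un(E_i)\Bigr)\Big/\Un(1)
\]
acts on $R$, with moment map $\mu_H$. We have $\dim_{\bH}R=16$ and $\dim H=15$. The characters of $H$ are
\[
\chi_\lambda(g)=\prod_i\det(g_i)^{(\lambda,\alpha_i)},\qquad\lambda\in P ,
\]
and this identifies $(\fh^*)^H$ with $P\otimes\bR=\bR^6$. For $\zeta\in\bR^3\otimes\bR^6$ put $\Phi_\zeta\coloneqq\{\beta\in\Phi\mid(\zeta,\beta)=0\}$.

The next lemma belongs to the standard theory of \cite{Kro89,Nak94}. We prove it in the form that we need.

\begin{lem}\label{lem.Kron}
Let $v\in R$ be a point such that $\zeta\coloneqq\mu_H(v)$ is $H$-invariant and the isotropy group $H_v$ is non-trivial.
\begin{enumerate}
\item If $\zeta=0$, then $v=0$.
\item There is an irreducible root subsystem $\Psi\subset\Phi_\zeta$ with the following property. If $\Psi$ is of type $A$, then there is an isomorphism $H_v\cong\bR\Psi/\bZ\Psi$ under which $\chi_\lambda(x)=e^{2\pi\sqrt{-1}(\lambda,x)}$ for all $\lambda\in P$.
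\end{enumerate}
\end{lem}

\begin{proof}
Consider the algebra of endomorphisms of $E$ generated by the projections onto the $E_i$, the components of $v$, and their adjoints. The stabilizer of $v$ in $\prod\Un(E_i)$ is the unitary group of its commutant. Write $E=\bigoplus_sW_s$ as an orthogonal sum of irreducible modules. There are at least two summands, since $H_v\neq1$.

Let $d_s\in\bZ^7$ be the dimension vector of $W_s$, and put $\beta_s=\bar d_s$. Then $\beta_s\ne0$, because $d_s$ is a proper non-zero part of $\delta$. The projection onto $W_s$, multiplied by $\sqrt{-1}$, annihilates $v$. It therefore pairs to zero with $\mu_H(v)$, that is, $(\zeta,\beta_s)=0$.

Put $b_{st}=\sum_id_{s,i}d_{t,i}$ and $a_{st}=\sum d_{s,i}d_{t,j}$, the second sum being over ordered pairs $(i,j)$ of adjacent vertices. Then $(\beta_s,\beta_t)=2b_{st}-a_{st}$. Let $\fu^{st}\subset\bigoplus\fu(E_i)$ and $R^{st}\subset R$ consist of the elements whose only non-zero blocks are those between $W_s$ and $W_t$, in either direction. The subspace $R^{st}$ is quaternionic and contains $\fu^{st}v$. So \eqref{eq.orth} gives
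\begin{equation}\label{eq.blocks}
4\dim_{\bR}\fu^{st}v\le\dim_{\bR}R^{st}.
\end{equation}
We evaluate both sides by Schur's lemma. For $s=t$ we obtain $4(b_{ss}-1)\le2a_{ss}$, that is, $(\beta_s,\beta_s)\le2$. Hence $\beta_s$ is a root, it lies in $\Phi_\zeta$, and equality holds in \eqref{eq.blocks}. For $W_s\not\cong W_t$ we obtain $8b_{st}\le4a_{st}$, that is, $(\beta_s,\beta_t)\le0$.

Assume that $\zeta=0$. Then $v$ is orthogonal to $\fu^{ss}v$ and to each $I_a\fu^{ss}v$. By the equality in \eqref{eq.blocks}, these subspaces span $R^{ss}$. Since $v\in\bigoplus_sR^{ss}$, we get $v=0$. This proves (1).

For (2), let $W_0,\dots,W_l$ represent the isomorphism classes of summands, with multiplicities $m_0,\dots,m_l$. Then $\sum m_sd_s=\delta$ and $\sum m_s\beta_s=0$. The Gram matrix of $\beta_0,\dots,\beta_l$ is a symmetric generalized Cartan matrix. It is indecomposable. Indeed, if $C$ is a connected component of its diagram, then $\sum_{s\in C}m_s\beta_s$ is orthogonal to its own negative. So this sum vanishes, and $\sum_{s\in C}m_sd_s=\delta$.

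The Gram matrix annihilates the positive vector $(m_s)$. It is therefore the matrix of an extended Dynkin diagram, and $(m_s)$ is proportional to the marks \cite[Theorems 4.3 and 4.8]{Kac90}. The $\beta_s$ thus generate an irreducible subsystem $\Psi\subset\Phi_\zeta$ of the corresponding finite type.

If $\Psi$ is of type $A$, all the $m_s$ are equal, and they equal $1$ because $\delta$ is indivisible. Then $H_v=\Un(1)^{l+1}/\Un(1)$. We send the element acting on $W_s$ by $e^{2\pi\sqrt{-1}t_s}$ to the class of $x=\sum t_s\beta_s$. This is the required isomorphism.
\end{proof}

\subsection{Setup}

Put $\alpha\coloneqq\alpha_5=e_5-e_6$, so that $\chi_\alpha(g)=g_5^2\det(g_4)^{-1}$, and let
\[
G\coloneqq\ker\chi_\alpha\subset H .
\]
The derived group of $H$ is $\SU(2)^3$, and the quotient by it is a torus with character lattice $P$. Since $\alpha$ is primitive in $P$, the group $G$ is an extension of a $5$-dimensional torus by $\SU(2)^3$. Hence $G$ is connected, $\dim G=14$ and $\pi_1(G)\cong\bZ^5$.

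The group $H$ acts on $R_{45}$ through $g_4g_5^{-1}\in\Un(2)$, and $G$ acts through $\SU(2)=\Sp(1)$. As a quaternionic representation of $\Un(2)=\Sp(1)\cdot\Un(1)$ we have $R_{45}\cong\bH\otimes_{\bR}\bR^2$, where the central circle rotates $\bR^2$. Indeed, the underlying complex representations of the two sides agree. Fix a real line $\ell\subset\bR^2$. Let $R'\subset R$ be the subspace obtained by replacing $R_{45}$ with $\bH\otimes\ell$. It is a $G$-stable quaternionic subspace of quaternionic dimension $15$.

Fix an integer $m\ge0$, and put
\[
\lambda_1=(3,1,0,4,1,0),\qquad\lambda_2=(0,3,1,8,1,0)+2m\lambda_1 .
\]
These lie in $P$, and both $(\lambda_1,\alpha)$ and $(\lambda_2,\alpha)$ are odd. Writing $\bH_\lambda$ for $\bH_{\chi_\lambda}$, we consider
\[
V\coloneqq R'\oplus\bH_{\lambda_1}\oplus\bH_{\lambda_2},
\]
so that $n=17-14=3$.

\begin{rem}
The groups $\SU(E_2)$ and $\SU(E_4)$ act on complementary summands of $R'$, isomorphic to $\bH\otimes\bR^8$ and $\bH\otimes\bR^7$. Reducing first by these two groups gives $\overline{\bfO}(\so_8)\times\overline{\bfO}(\so_7)\times\bC^4$, as in the introduction.
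\end{rem}

Let $\pi$ be the orthogonal projection of $\bR^6$ onto $\alpha^\perp$. For each root $\beta\neq\pm\alpha$, the vector $\pi(\beta)$ is a non-zero multiple of exactly one element of
\[
\cR\coloneqq\{e_i\pm e_j\mid 1\le i<j\le4\}\cup\{e_5+e_6\}\cup\{e_5+e_6\pm2e_i\mid1\le i\le4\}.
\]
Put $\phi(x)\coloneqq\bigl((\lambda_1,x),(\lambda_2,x)\bigr)$ for $x\in\bR^6$. The following is checked in \S\,\ref{ss.app2}.

\begin{lem}\label{lem.21}
The $21$ vectors $\phi(\gamma)\in\bZ^2$, $\gamma\in\cR$, are primitive and pairwise non-proportional, and none of them has a zero coordinate.
\end{lem}

\subsection{Isotropy groups on the shell}

Although we reduce only by $G$, the moment map of the larger group $H$ is determined on the shell.

\begin{lem}\label{lem.level}
Let $\lambda_1,\dots,\lambda_h\in P$, and let $(v,q_1,\dots,q_h)\in R'\oplus\bigoplus_j\bH_{\lambda_j}$ be a zero of the moment map of $G$. Then
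\[
\mu_H(v)=-\sum_j\nu(q_j)\otimes\pi(\lambda_j).
\]
\end{lem}

\begin{proof}
Since $(\alpha,\alpha)\ne0$, we have $\fh=\fg\oplus\fu(E_5)$. The two sides agree on $\fg$ by assumption, because $\lambda_j-\pi(\lambda_j)\in\bR\alpha$ vanishes on $\fg$. The right side vanishes on $\fu(E_5)$, as $(\pi(\lambda_j),\alpha)=0$. So does the left side, because $\fu(E_5)$ maps $R'$ into the quaternionic subspace $\bH\otimes\ell^\perp$, which is orthogonal to $R'$.
\end{proof}

\begin{prop}\label{prop.free11}
The pair $(V,G)$ is free.
\end{prop}

\begin{proof}
Let $p=(v,q_1,q_2)\in N$. By Lemma~\ref{lem.level}, the value $\zeta=\mu_H(v)$ is $H$-invariant. Since $G_p\subset H_v$, we may assume that $H_v\neq1$. If $q_1=q_2=0$, then $\zeta=0$, and Lemma~\ref{lem.Kron} gives $p=0$, which is absurd. So $(q_1,q_2)\ne(0,0)$.

The set $\Phi_\zeta$ contains $\pm\alpha$. Let $\beta$ be another root, let $\gamma\in\cR$ be proportional to $\pi(\beta)$, and write $\phi(\gamma)=(y_1,y_2)$. Then $\beta\in\Phi_\zeta$ if and only if
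\[
y_1\nu(q_1)+y_2\nu(q_2)=0 .
\]
By Lemma~\ref{lem.21} this holds for at most one $\gamma\in\cR$, and only if $q_1$ and $q_2$ are both non-zero. Thus $\Phi_\zeta$ is one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\{\pm\alpha\}$;
\item $\{\pm\alpha,\pm\gamma\}$, where $\gamma\in\cR$ is a root;
\item the subsystem of type $A_2$ with base $\alpha$ and $\beta=e_6\pm e_i$, where $i\le4$. In this case $\gamma=\alpha+2\beta$.
\end{enumerate}
In every case the subsystem $\Psi$ of Lemma~\ref{lem.Kron} is of type $A$. So an element of $G_p$ is represented by some $x\in\bR\Psi$ satisfying
\[
(\alpha,x)\in\bZ,\qquad\text{and}\qquad(\lambda_j,x)\in\bZ\ \text{ whenever }q_j\neq0 .
\]
We have to show that $x\in\bZ\Psi$.

Suppose that $\Psi=\{\pm\alpha\}$, and write $x=t\alpha$. Then $2t\in\bZ$, and $t(\lambda_j,\alpha)\in\bZ$ for at least one $j$. Since $(\lambda_j,\alpha)$ is odd, $t\in\bZ$.

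Suppose that $\Psi=\{\pm\gamma\}$ in case (b), and write $x=t\gamma$. Then $t\phi(\gamma)\in\bZ^2$. Since $\phi(\gamma)$ is primitive, $t\in\bZ$.

Finally, in case (c) write $x=s\gamma+t\beta$. As $(\alpha,\gamma)=0$ and $(\alpha,\beta)=-1$, we get $t\in\bZ$. Then $s\phi(\gamma)\in\bZ^2$, so $s\in\bZ$ as well. Hence $x\in\bZ\Phi_\zeta\cap\bR\Psi=\bZ\Psi$.
\end{proof}

To apply Corollary~\ref{cor.H2} we need one more line.

\begin{lem}\label{lem.extra}
There exists $\lambda_3\in P$ such that $(V\oplus\bH_{\lambda_3},G)$ is locally free.
\end{lem}

\begin{proof}
Consider the finitely many pairs $(U,K)$, where $U\subset\bR^6$ is a subspace spanned by roots and $K\subset\{1,2\}$. Let $L_{U,K}\subset U^*$ be the span of the restrictions of $\alpha$ and of the $\lambda_j$ with $j\in K$. Choose $\lambda_3\in P$ such that $\lambda_3|_U\notin L_{U,K}$ whenever $L_{U,K}\ne U^*$. This excludes only finitely many proper subspaces of $\bR^6$.

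Let $p=(v,q_1,q_2,q_3)$ be a point of the shell. By Proposition~\ref{prop.free11} we may assume that $q_3\ne0$, and we may again assume that $H_v\ne1$. By Lemma~\ref{lem.level} we can apply Lemma~\ref{lem.Kron} to $v$, and we obtain a subsystem $\Psi$. Put $U=\bR\Psi+\bR\alpha$ and $K=\{j\le2\mid q_j\neq0\}$.

The value $\mu_H(v)$ vanishes on $U$, and $\nu(q_3)\neq0$. So Lemma~\ref{lem.level} gives $\lambda_3|_U\in L_{U,K}$, and hence $L_{U,K}=U^*$. In particular $\dim U\le3$, so $\Psi$ is of type $A$. Moreover, $\alpha$ and the $\lambda_j$ with $j\in K$ have no common non-trivial zero on $\bR\Psi$. Hence $G_p$ is finite.
\end{proof}

\section{Proofs of Theorems \ref{thm.19} and \ref{thm.11}}

It remains to combine the preceding results, and to check that the invariant $\rho$ is unbounded in both families.

\begin{proof}[Proof of Theorem \ref{thm.19}]
Let $(V,G)$ be as in \S\,\ref{s.D4}. It is free by Proposition~\ref{prop.free19}, and $n=5$. By Proposition~\ref{prop.conn}, Theorem~\ref{thm.red} and Corollary~\ref{cor.H2}, the quotient $S_m=N/G$ is a simply connected 3-Sasakian manifold of dimension $19$ with $H_2(S_m,\bZ)\cong\pi_1(G)\cong\bZ^2$. Thus $H^2(S_m,\bZ)\cong\bZ^2$.

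Now consider $V'=V_{1,1}\oplus V_{2,1}\oplus\bH_{c_1}\oplus\bH_{c_2}$. The subspace $V_{1,1}\oplus V_{2,1}$ is fixed pointwise by a circle in $\Sp(1)\times\SO(8)$ which projects onto $\Un(1)\subset\Sp(1)$. By equivariance, $\mu(V')\subset\bR^3\otimes\ft^*$. The relations among the four weights of $V'$ are generated by
\[
-(\varepsilon+w_1)+(\varepsilon+w_2)-(3m+2)c_1+c_2=0 .
\]
Lemma~\ref{lem.Reeb} gives $\rho(S_m)\ge3m+5$. So the $S_m$ fall into infinitely many isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.11}]
Let $(V,G)$ be as in \S\,\ref{s.D6}. It is free by Proposition~\ref{prop.free11}, and $n=3$. By Lemma~\ref{lem.extra}, the second case of Corollary~\ref{cor.H2} applies. As above, $S_m=N/G$ is a simply connected 3-Sasakian manifold of dimension $11$, and $H^2(S_m,\bZ)\cong\bZ^5$.

We take the diagonal matrices in $G$ as a maximal torus; it has rank $8$. Two standard basis vectors of $E$ at adjacent vertices determine a weight line in $R$. Let $R''\subset R'$ be the sum of the seven lines along two disjoint paths of basis vectors. The first path runs through the vertices $1,2,3,4$, and uses the first basis vectors of $E_2,E_3,E_4$. The other runs through $0,2,3,4,6$, and uses the second ones.

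Let $\tau$ be the cocharacter of $H$ with weight $2$ on the first path, weight $0$ on the other path, and weight $1$ on $E_5$. Its pairing with $\chi_\lambda$ is $(\lambda,2e_1-e_5-e_6)$. Hence $\tau$ takes values in $G$, and it spans the common kernel in $\ft$ of the seven weights of $R''$. These weights are therefore linearly independent. Moreover, $\tau$ fixes $R''$ pointwise and its centralizer in $\fg$ is $\ft$. So $\mu$ maps $V'=R''\oplus\bH_{\lambda_1}\oplus\bH_{\lambda_2}$ into $\bR^3\otimes\ft^*$.

The pairings of $\tau$ with $\lambda_1$ and $\lambda_2$ are $5$ and $10m-1$. The nine weights of $V'$ thus span $\ft^*$, and their integral relations are generated by a single one. Let $k_1,k_2$ be the coefficients of $\lambda_1,\lambda_2$ in it. They are not both zero, and pairing with $\tau$ gives $5k_1+(10m-1)k_2=0$. Since $5$ and $10m-1$ are coprime, $|k_1|\ge10m-1$. By Lemma~\ref{lem.Reeb} we get $\rho(S_m)\ge10m-1$, which completes the proof.
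\end{proof}

We end with the translation into singularity theory.

\begin{cor}\label{cor.sing}
There exist isolated symplectic singularities of dimension $10$ (resp.\ $6$) with trivial local fundamental group whose analytic local ring has class group $\bZ^2$ (resp.\ $\bZ^5$).
\end{cor}

\begin{proof}
The cone over a 3-Sasakian manifold $S$, with its vertex added, is an affine symplectic variety \cite[\S\,2.1]{BF20}. Its singularity is rational \cite[Proposition 1.3]{Bea00} and has link $S$. The class group of the analytic local ring of an isolated rational singularity is the second integral cohomology group of its link \cite[\S\,6]{Fle81}. Now apply Theorems~\ref{thm.19} and~\ref{thm.11}.
\end{proof}

\appendix

\section{Lattice computations}

We collect here the two numerical checks postponed above.

\subsection{Proof of Lemma \ref{lem.weights}}\label{ss.app1}

We have $\det(c_1,c_2)=1$, which settles the case $\Sigma=\emptyset$. Otherwise, we subtract one of the weights $\varepsilon+\sigma w_i$ from the remaining ones of this form. The statement then concerns $|\Sigma|-1$ differences of the points $\sigma w_i$, together with the $c_j$ for $j\in K$, inside $\bZ^2$. We must show that these vectors are independent if there are at most two of them, and that they generate $\bZ^2$ if there are at least three.

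If $|\Sigma|=1$, this is clear. If $|\Sigma|=2$, the difference is, up to sign, one of
\[
(1,0),\quad(0,1),\quad(1,1),\quad(1,-1),\quad(2,1),\quad(1,2).
\]
None of these is proportional to $c_1$ or $c_2$, whose slopes lie in $[1/3,2/5]$. This covers $|K|\le1$, and for $|K|=2$ the vectors $c_1,c_2$ already generate $\bZ^2$.

Any two of $w_2,w_3,w_4$ form a basis of $\bZ^2$. So if $|\Sigma|\ge3$ and the index $1$ occurs in $\Sigma$, the differences generate $\bZ^2$. This includes the case $|\Sigma|=4$.

There remain the triples with indices $2,3,4$. Up to a common sign, they are the following.
\[
\begin{array}{c|c|c}
\text{points}&\text{differences}&\text{determinant}\\\hline
w_2,\ w_3,\ w_4&(-1,1),\ (0,1)&-1\\
w_2,\ -w_3,\ w_4&(-1,-1),\ (0,1)&-1\\
w_2,\ -w_3,\ -w_4&(-1,-1),\ (-2,-1)&-1\\
w_2,\ w_3,\ -w_4&(-1,1),\ (-2,-1)&3
\end{array}
\]
The differences are always independent, and in the first three rows they generate $\bZ^2$. In the last row they generate the sublattice $\{(x,y)\mid x+y\equiv0\bmod3\}$ of index $3$. The coordinate sums of $c_1$ and $c_2$ are $4$ and $12m+7$, so adjoining either of them gives $\bZ^2$.\qed

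\subsection{Proof of Lemma \ref{lem.21}}\label{ss.app2}

Assume first that $m=0$. The images of $e_1,e_2,e_3,e_4$ under $\phi$ are $(3,0)$, $(1,3)$, $(0,1)$, $(4,8)$, and $\phi(e_5+e_6)=(1,1)$. The other twenty values are as follows.
\[
\begin{array}{c|c|c}
ij&\phi(e_i+e_j)&\phi(e_i-e_j)\\\hline
12&(4,3)&(2,-3)\\
13&(3,1)&(3,-1)\\
14&(7,8)&(-1,-8)\\
23&(1,4)&(1,2)\\
24&(5,11)&(-3,-5)\\
34&(4,9)&(-4,-7)
\end{array}
\qquad
\begin{array}{c|c|c}
i&\phi(e_5+e_6+2e_i)&\phi(e_5+e_6-2e_i)\\\hline
1&(7,1)&(-5,1)\\
2&(3,7)&(-1,-5)\\
3&(1,3)&(1,-1)\\
4&(9,17)&(-7,-15)
\end{array}
\]
All $21$ vectors are primitive, no two agree up to sign, and no coordinate is zero.

For general $m$, the vectors are obtained from these by the unimodular map $(x,y)\mapsto(x,y+2mx)$. This map preserves primitivity and non-proportionality. The only negative slopes in the list are $-3/2$, $-1/3$, $-1/5$ and $-1$. None of them is an even integer, so no coordinate becomes zero.\qed

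\end{document}
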